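\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\title{Extended TQFTs from handle attachments: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\D{\mathbb{D}}
\renewcommand\S{\mathbb{S}}
\newcommand\R{\mathbb{R}}
\newcommand\BB{\mathcal{B}}
\newcommand\CC{\mathcal{C}}
\newcommand\ZZ{\mathcal{Z}}
\newcommand\inj{\hookrightarrow}
\newcommand\Cob{\mathbf{Cob}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Crit}{Crit}

\begin{document}
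\maketitle

\begin{abstract}
Ha\"ioun proved that a categorified TQFT extends uniquely to a once-extended TQFT with prescribed values on the standard handles, provided that these values cancel in pairs and are unchanged by reversal of the attaching sphere. We give a short proof, in all dimensions and including the non-compact case. We evaluate a Morse function directly in the target and show that its value survives deformations and births. In the non-compact case, handles of top index are avoided by a convexity argument with subharmonic functions.
\end{abstract}

\tableofcontents

\section{Introduction}

A topological quantum field theory (TQFT) is a symmetric monoidal functor on a category of cobordisms \cite{Atiyah}. A once-extended TQFT is defined on a bicategory $\Cob_{n+1+1}$ of closed $n$-manifolds, cobordisms, and cobordisms with corners. Often the part of such a theory which involves only manifolds of dimension at most $n+1$ and their diffeomorphisms is available first. This part is called a categorified TQFT. To reach dimension $n+2$ one chooses values for the handles, and one must then show that the way a cobordism is cut into handles does not matter.

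This method appears in the work of Walker \cite{Walker} and Lurie \cite{Lurie}. For cobordisms without corners, Juh\'asz \cite{Juhasz}, building on Gay--Wehrheim--Woodward \cite{GWW}, turned it into a presentation of the cobordism category by surgeries and diffeomorphisms. Ha\"ioun \cite{Haioun} treated the once-extended case, where finitely many generators and relations suffice. The harder problem of also decomposing the 1-morphisms is studied in \cite{SP,Sytilidis}, and we do not consider it.

\subsection{Results}

We give a new proof of the main theorem of \cite{Haioun}. The full statement is in Section \ref{sec:statement}.

\begin{mainthm}[Ha\"ioun]
Let $n\geq0$ and let $\ZZ^\varepsilon:\Cob_{n+1+\varepsilon}\to\CC$ be a categorified TQFT. Evaluation on the handles $H_0,\dots,H_{n+2}$ is a bijection from the extensions of $\ZZ^\varepsilon$ to $\Cob_{n+1+1}$ onto the families $Z_0,\dots,Z_{n+2}$ which satisfy handle cancellation and $\iota$-invariance. The same holds for non-compact extensions, with the index $n+2$ left out.
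\end{mainthm}

The only earlier proof we know, that of \cite{Haioun}, first establishes Juh\'asz's presentation for each Hom category. For this it adapts the proofs of \cite[Lem.~3.1]{GWW} and \cite[Lem.~2.19--2.22, Thm.~2.24]{Juhasz}, and uses Cerf's elementary paths for deaths and for crossings. The non-compact case rests in addition on Kirby's elimination of extrema from one-parameter families \cite{Kirby}. The relations of the presentation are then verified in $\CC$. We need no presentation, and we replace these arguments by three observations.
\begin{enumerate}
\item We assign a value to every Morse function, even if some critical values coincide. The auxiliary choices persist under small deformations, so the value is locally constant. Crossings of critical values need no separate analysis (Proposition \ref{prop:value}).
\item A birth changes the value by inserting an endomorphism $u$ of a disc, and two births of the same index insert the same $u$. We never compute $u$, nor the attaching spheres of the new handles. The cancellation hypothesis says that one particular birth has no effect, and it follows that none has (Lemma \ref{lem:birth}).
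\item Two Morse functions without interior maxima become, after an isotopy and exponentiation, strictly subharmonic for a common metric. The segment between them then has no interior maxima either (Lemma \ref{lem:nc}). This replaces the swallowtail arguments of \cite{Kirby,GK,LaudRS}, and works uniformly in all dimensions.
\end{enumerate}
A change of target (Lemma \ref{lem:target}) also removes the coherence isomorphisms of $\ZZ^\varepsilon$ from every computation.

Our inputs from differential topology are classical. They are the existence of Morse functions and Morse--Smale gradients, the Morse lemma with parameters, Ehresmann's theorem, isotopy extension, the disc theorem, Morse's cancellation theorem, and the local form of a generic path of functions (Theorem \ref{thm:generic}).

Several ideas are borrowed. The model handles, the use of vector fields that are vertical along the side, and the interchange arguments of Lemma \ref{lem:insert} come from \cite{Haioun}. Reading surgeries off a Morse function follows \cite{Milnor,Juhasz}, and the role of the two components of $SO(k,n+2-k)$ is explained in \cite{Juhasz}. Confining a birth to a cylinder goes back to Cerf \cite{Cerf}; see also \cite[Sec.~2]{LaudRS}. Subharmonic functions are a familiar way to exclude maxima, as with the exhaustion functions of \cite{GreeneWu}, and convex reparametrization is standard for plurisubharmonic functions \cite{CE}. We have not seen the application to paths in Lemma \ref{lem:nc} elsewhere, although it may be known to experts.

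\subsection{Outline}

Section \ref{sec:bicat} fixes conventions and changes the target. Section \ref{sec:handles} introduces the handles and their relations, and states the theorem. Section \ref{sec:morse} defines the value of a Morse function and proves that it depends only on the cobordism. Section \ref{sec:functor} deduces the theorem.

\section{Cobordism bicategories and extensions}\label{sec:bicat}

Fix $n\geq 0$. Manifolds are smooth, compact and oriented. Diffeomorphisms and embeddings of codimension zero preserve orientations. We use the bicategories of \cite[Sec.~2]{Haioun}, and the definitions of \cite{SP} for symmetric monoidal bicategories and their functors.

\begin{definition}
The objects of $\Cob_{n+1+1}$ are closed $n$-manifolds. A 1-morphism $M:\Sigma_-\to\Sigma_+$ is a cobordism with a parametrized collar $K$ of its boundary, called its \textbf{side collar}. A 2-morphism $W:M_-\to M_+$ is an $(n+2)$-manifold with corners, bounded by $M_-$, $M_+$ and $(\Sigma_-\sqcup\Sigma_+)\times[-1,1]$, with a side collar $K\times[-1,1]$ extending those of $M_\pm$. We write $t$ for the last coordinate. All collars extend to larger ones, so we may take them closed. Two such $W$ are identified if they are diffeomorphic relative to $M_\pm$ by a map which, on the side collar, only reparametrizes $t$.\footnote{In \cite{Haioun} the reparametrization is the identity near $\pm1$. This gives the same relation, as one sees by correcting the map in collars of $M_\pm$.}

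The vertical composition $\circ$ stacks cobordisms, the horizontal composition $\circ_h$ overlaps side collars, and the monoidal product is $\sqcup$. The \textbf{non-compact} sub-bicategory $\Cob^{nc}_{n+1+1}$ contains those $W$ all of whose components meet $M_+$.

The bicategory $\Cob_{n+1+\varepsilon}$ has the same objects and 1-morphisms. Its 2-morphisms are isotopy classes of diffeomorphisms preserving side collars. It maps to $\Cob^{nc}_{n+1+1}$ by sending $d$ to its mapping cylinder $W_d$. All the structure 2-morphisms of the three bicategories come from diffeomorphisms.
\end{definition}

Let $\CC$ be a symmetric monoidal bicategory and fix a \textbf{categorified TQFT}, that is, a symmetric monoidal 2-functor $\ZZ^\varepsilon:\Cob_{n+1+\varepsilon}\to\CC$. We write $d_*=\ZZ^\varepsilon(d)$. An \textbf{extension} of $\ZZ^\varepsilon$ is a symmetric monoidal 2-functor $\ZZ:\Cob_{n+1+1}\to\CC$ whose restriction equals $\ZZ^\varepsilon$. \textbf{Non-compact extensions} are defined likewise on $\Cob^{nc}_{n+1+1}$.

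The next lemma is the usual factorization of a functor through its full image.

\begin{lemma}\label{lem:target}
There is a symmetric monoidal bicategory $\BB$ with the objects and 1-morphisms of $\Cob_{n+1+\varepsilon}$, whose 2-morphisms $M\to M'$ are the 2-morphisms $\ZZ^\varepsilon(M)\to\ZZ^\varepsilon(M')$ of $\CC$, and for which $d\mapsto d_*$ is a strict symmetric monoidal 2-functor. A (non-compact) extension of $\ZZ^\varepsilon$ is the same as a rule assigning to each (non-compact) $W:M_-\to M_+$ a 2-morphism $\ZZ(W):M_-\to M_+$ of $\BB$, which preserves $\circ$, $\circ_h$ and $\sqcup$ and satisfies $\ZZ(W_d)=d_*$.
\end{lemma}

\begin{proof}
The data of $\ZZ^\varepsilon$ include equivalences $\chi:\ZZ^\varepsilon(\Sigma)\otimes\ZZ^\varepsilon(\Sigma')\to\ZZ^\varepsilon(\Sigma\sqcup\Sigma')$ and isomorphisms
\begin{equation}\label{eq:coh}
\ZZ^\varepsilon(M')\circ\ZZ^\varepsilon(M)\simeq\ZZ^\varepsilon(M'\circ M),\qquad
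\chi\circ(\ZZ^\varepsilon(M)\otimes\ZZ^\varepsilon(M'))\simeq\ZZ^\varepsilon(M\sqcup M')\circ\chi .
\end{equation}
Define $\circ_h$ and $\sqcup$ on the 2-morphisms of $\BB$ in the unique way that makes \eqref{eq:coh} natural. As structure 2-morphisms take the images of those of $\Cob_{n+1+\varepsilon}$, from which they inherit the coherence equations. They are natural for all 2-morphisms of $\BB$, because the axioms for $\ZZ^\varepsilon$ identify them, through its coherence data, with the structure 2-morphisms of $\CC$.

An extension has the same coherence data as $\ZZ^\varepsilon$. Its only axioms involving new 2-morphisms are functoriality for $\circ$ and naturality of \eqref{eq:coh}. The latter says exactly that $\circ_h$ and $\sqcup$ are preserved.
\end{proof}

From now on all algebra takes place in $\BB$.

\section{Handles and the main result}\label{sec:handles}

\subsection{Attaching handles}

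\begin{definition}
Let $P,Q:\Gamma\to\emptyset$ be 1-morphisms and $\alpha:P\to Q$ a 2-morphism of $\BB$. Let $e:P\inj M$ be an embedding which misses the side collar of $M:\Sigma_-\to\Sigma_+$. Deleting all of $e(P)$ but its collar leaves a 1-morphism $N:\Sigma_-\to\Sigma_+\sqcup\Gamma$, and a unitor identifies $M$ with $(\id_{\Sigma_+}\sqcup P)\circ N$. The \textbf{insertion} of $\alpha$ along $e$ is
\[
\alpha_e:=(\id\sqcup\,\alpha)\circ_h\id_N .
\]
Its source is $M$ and its target is $M$ with $P$ replaced by $Q$. The same formula defines $W_e$ for a cobordism $W:P\to Q$.
\end{definition}

\begin{lemma}\label{lem:insert}
Insertion takes identities to identities, and has the following properties.
\begin{enumerate}
\item[(I1)] If $d:M\to M'$ is a diffeomorphism and $d^e$ the induced diffeomorphism of the targets, then $\alpha_{d\circ e}\circ d_*=(d^e)_*\circ\alpha_e$.
\item[(I2)] The horizontal composite or disjoint union of $\alpha_e$ with an identity, on either side, is the insertion of $\alpha$ along $e$ in the larger manifold. In particular $(\alpha_e)_j=\alpha_{j\circ e}$ whenever the left side is defined.
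\item[(I3)] Insertions along disjoint embeddings commute.
\end{enumerate}
\end{lemma}

\begin{proof}
The claim about identities is clear. By the interchange law, both sides of (I1) equal $(\id\sqcup\,\alpha)\circ_h(d|_N)_*$. For (I2), associators, unitors, interchangers and braidings rearrange the larger manifold into the form $(\id\sqcup P)\circ N'$, and they are natural with respect to $\alpha$. For (I3), write $M\simeq(\id\sqcup P\sqcup P')\circ N''$. By (I2) and interchange, either order gives $(\id\sqcup\,\alpha\sqcup\alpha')\circ_h\id_{N''}$.
\end{proof}

\begin{definition}
For $0\leq k\leq n+2$ and $(x,y)\in\R^k\times\R^{n+2-k}$, put $q_k=|y|^2-|x|^2$ and $v_k=\nabla q_k/|\nabla q_k|^2$. The \textbf{handle of index $k$} is
\[
H_k=\{\,|q_k|\leq1,\ |x|^2|y|^2\leq2\,\}:\quad P_k=S^{k-1}\times\D^{n+2-k}\ \longrightarrow\ Q_k=\D^k\times S^{n+1-k}.
\]
Here $P_k$ and $Q_k$ are 1-morphisms $S^{k-1}\times S^{n+1-k}\to\emptyset$, with collars given by the radii $r\geq\frac12$ in the disc factor. They parametrize the bottom and top of $H_k$ by $(x,y)\mapsto(\sqrt{1+|y|^2}\,x,y)$ and $(x,y)\mapsto(x,\sqrt{1+|x|^2}\,y)$. The flow of $v_k$ preserves $|x||y|$ and carries $(\theta,r\eta)\in P_k$ to $(r\theta,\eta)\in Q_k$, for unit vectors $\theta,\eta$ and $r>0$. It defines the side collar of $H_k$, on which $t=q_k$.

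A \textbf{framed sphere} is an embedding $\S:P_k\inj M$ missing the side collar. Replacing $P_k$ by $Q_k$ gives the surgered manifold $M(\S)$. Given $Z_k:P_k\to Q_k$ in $\BB$, we set
\[
W(\S)=(H_k)_\S,\qquad Z(\S)=(Z_k)_\S .
\]
\end{definition}

\subsection{Cancelling handles}\label{sec:cancel}

Let $0\leq k\leq n+1$. The standard cancelling pair of \cite{Haioun} lies in a smooth neighbourhood $B$ of $P_k\cup(\D^k\times\D^{n+1-k})$, viewed as a 1-morphism to $\emptyset$. The first sphere $\S_B$ is the inclusion of $P_k$. The second, $\S'_B:P_{k+1}\inj B(\S_B)$, is made of $\D^k\times\D^{n+1-k}$ and one half of $Q_k$. We use only that $B$ is a ball, and that the core of $\S'_B$ meets $\{0\}\times S^{n+1-k}\subseteq Q_k$ transversely in one point.

On $W_B=W(\S'_B)\circ W(\S_B)$, the functions $q_k$, $q_{k+1}$ and $t$ assemble into a Morse function $h$ with two critical points. By the cancellation theorem (\cite[Ch.~III]{Cerf}, see also \cite{LaudCancel}), $h$ can be deformed, away from the boundary and the side collar, to a function without critical points, along a path which is Morse except for one death (Definition \ref{def:birth}). The gradient lines of the final function give the diffeomorphism $\varphi_B:B\to B(\S_B)(\S'_B)$ of \cite[Def.~2.17]{Juhasz}, and show that
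\begin{equation}\label{eq:WB}
W_B=W_{\varphi_B}.
\end{equation}
We fix one such path for each $k$. We do not need the uniqueness of $\varphi_B$ up to isotopy. In fact any diffeomorphism satisfying \eqref{eq:WB} could be used instead, see Remark \ref{rem:phi}.

\begin{definition}
The pair $Z_k,Z_{k+1}$ satisfies \textbf{handle cancellation} if $Z(\S'_B)\circ Z(\S_B)=(\varphi_B)_*$.
\end{definition}

\subsection{Reversing attaching spheres}

For $1\leq k\leq n+1$, let $\iota$ be the involution of $\R^k\times\R^{n+2-k}$ which changes the signs of $x_1$ and $y_1$. We identify $M(\S\circ\iota)$ with $M(\S)$ using $\iota$ on $Q_k$ and the identity elsewhere. Since $\iota$ is a symmetry of $H_k$,
\begin{equation}\label{eq:iota}
W(\S\circ\iota)=W(\S).
\end{equation}

\begin{definition}
The 2-morphism $Z_k$ is \textbf{$\iota$-invariant} if $Z(\S\circ\iota)=Z(\S)$ for every framed sphere $\S:P_k\inj M$.
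\end{definition}

\subsection{Statement of the theorem}\label{sec:statement}

\begin{theorem}[Ha\"ioun]\label{thm:main}
Let $n\geq0$, let $\ZZ^\varepsilon:\Cob_{n+1+\varepsilon}\to\CC$ be a categorified TQFT, and let $Z_k:\ZZ^\varepsilon(P_k)\to\ZZ^\varepsilon(Q_k)$ be 2-morphisms for $0\leq k\leq n+2$. An extension $\ZZ:\Cob_{n+1+1}\to\CC$ with $\ZZ(H_k)=Z_k$ for all $k$ exists if and only if
\begin{itemize}
\item[(a)] $Z_k,Z_{k+1}$ satisfy handle cancellation for $0\leq k\leq n+1$, and
\item[(b)] $Z_k$ is $\iota$-invariant for $1\leq k\leq n+1$.
\end{itemize}
It is then unique. The same holds for non-compact extensions, with $Z_k$ given for $k\leq n+1$ and (a) required for $k\leq n$.
\end{theorem}

\section{Evaluating Morse functions on manifolds with corners}\label{sec:morse}

Throughout this section we assume (a) and (b).

\subsection{The value of a Morse function}

\begin{definition}
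A \textbf{height function} on $W:M_-\to M_+$ is a smooth map $f:W\to[a,b]$, for some $a<b$, such that $f^{-1}(a)=M_-$ and $f^{-1}(b)=M_+$ are regular levels, and such that on the side collar $f$ is a function of $t$ with positive derivative. It is a \textbf{Morse function} if its critical points are nondegenerate. Critical values may coincide. In the non-compact case we evaluate only Morse functions with no critical point of index $n+2$.

A \textbf{vertical field} for $f$ is a vector field $v$ on $W\smallsetminus\Crit f$ with $v(f)=1$ which is proportional to $\partial_t$ on the side collar.
\end{definition}

Height functions form a convex set. Morse functions equal to $t$ on the side collar exist: patch $t$ with collar coordinates of $M_\pm$ and perturb in the interior, as in \cite[Sec.~2]{Milnor}. Regular levels are 1-morphisms, and the \textbf{slabs} between them are 2-morphisms. The conditions on a vertical field are local and convex, so such fields can be patched by partitions of unity, also in families. Their flow lines neither enter nor leave the side collar.

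\begin{definition}
A \textbf{handle system} for a Morse function $f$ consists of:
\begin{itemize}
\item for each critical point $p$, of index $k$ say, an oriented chart $\kappa_p$ centred at $p$ such that $f\circ\kappa_p=f(p)+q_k$;
\item a number $\delta>0$ such that the handles $\kappa_p(\delta H_k)$ are defined, are disjoint and miss the side collar;
\item a vertical field which, in the chart $\kappa_p$, equals $v_k$ near $\delta H_k$;
\item cuts $a=t_0<\dots<t_m=b$ lying outside all the intervals $[f(p)-\delta^2,f(p)+\delta^2]$.
\end{itemize}
We require that
\begin{itemize}
\item[$(*)$] within a slab $f^{-1}[t_{i-1},t_i]$, no flow line meets two handles.
\end{itemize}
\end{definition}

The sides of a handle consist of flow lines, so $(*)$ is automatic if each slab contains at most one critical \emph{value}. Hence handle systems exist: choose such cuts, choose charts and a field which is standard near the critical points, and take $\delta$ small. Condition $(*)$ says that the handles, prolonged by the flow to both ends of their slab, form disjoint compact sets. It therefore persists under small smooth deformations of all the data.

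Put $M_i=f^{-1}(t_i)$. Flowing the bottoms of the handles of the $i$-th slab down to $M_{i-1}$ gives a possibly empty family $\S_i$ of disjoint framed spheres. Let $Z(\S_i)$ be the composite of the corresponding insertions, in any order by (I3). There is a diffeomorphism $d_i:M_{i-1}(\S_i)\to M_i$. Away from the cores of the spheres it is the flow. On each copy of $Q_k$ it is the parametrization of the top of the handle, followed by the flow. The two descriptions agree on their overlap, because the model flow takes $(\theta,r\eta)$ to $(r\theta,\eta)$. We define the \textbf{value} of $f$ as
\begin{equation}\label{eq:value}
Z(W,f)=(d_m)_*\circ Z(\S_m)\circ\dots\circ(d_1)_*\circ Z(\S_1).
\end{equation}

\begin{proposition}\label{prop:value}
The value $Z(W,f)$ does not depend on the handle system, and it is constant along smooth paths of Morse functions.
\end{proposition}

\begin{proof}
We first show that three operations leave \eqref{eq:value} unchanged.

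\emph{Adding a cut.} The new cut divides the spheres of a slab into a lower family $\S'$ and an upper family $\S''$. If $d'$ and $d''$ are the diffeomorphisms of the two new slabs, the upper one has spheres $d'\circ\S''$, and the old diffeomorphism is $d=d''\circ(d')^{\S''}$. By (I1),
\[
d''_*\circ Z(d'\circ\S'')\circ d'_*\circ Z(\S')=d_*\circ Z(\S'')\circ Z(\S').
\]

\emph{Deforming $f$ and its handle system smoothly.} The levels $M_i$ form bundles over the parameter interval. Trivialize them compatibly with side collars, using the identity on $M_\pm$. By (I1) the identifications cancel in \eqref{eq:value}, so we may regard the levels as fixed. In one slab, let $\S_s$ and $d_s$ be the spheres and the diffeomorphism at time $s$. By isotopy extension, $\S_s=\psi_s\circ\S_0$ for an isotopy $\psi_s$ which starts at the identity and fixes the side collar. Then $(\psi_s)_*=\id$, and $d_s\circ\psi_s^{\S_0}$ is isotopic to $d_0$. Hence (I1) gives
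\[
(d_s)_*\circ Z(\S_s)=(d_s\circ\psi_s^{\S_0})_*\circ Z(\S_0)=(d_0)_*\circ Z(\S_0).
\]

\emph{Replacing $\kappa_p$ by $\kappa_p\circ\iota$.} This reverses one framed sphere, which has no effect by (b).

Now take two handle systems for $f$. Shrinking $\delta$ is a deformation, so after adding cuts we may assume that both have the same cuts, with at most one critical value in each slab. At a critical point, the transition germ $\gamma$ between the two charts preserves $q_k$ and the orientation. So do the germs $\xi\mapsto\gamma(s\xi)/s$, which join $\gamma$ smoothly to its derivative in $SO(k,n+2-k)$. This group is connected for $k=0,n+2$. Otherwise it has two components, represented by $1$ and $\iota$. After applying the third operation where necessary, the charts are thus joined by paths of oriented Morse charts. Join the two vertical fields by a path of fields which are standard in these charts near the critical points. For small $\delta$ this is a deformation of handle systems, so the two values agree.

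Finally let $(f_s)$ be a path of Morse functions, and fix $s_0$. The Morse lemma with parameters gives smooth families of Morse charts for $s$ near $s_0$. Choose a smooth family of vertical fields which are standard in them, and complete the data at $s_0$ to a handle system with $\delta$ small. The same $\delta$ and the same interior cuts give a handle system for all nearby $s$. So $Z(W,f_s)$ is locally constant.
\end{proof}

In particular, adding a constant to $f$ or rescaling it does not change its value.

\begin{lemma}\label{lem:local}
The value has the following properties.
\begin{enumerate}
\item[(i)] It is invariant under the diffeomorphisms which identify 2-morphisms, and it is multiplicative under cutting along a regular level.
\item[(ii)] If $f$ has no critical points, then $Z(W,f)=d_*$, where $d:M_-\to M_+$ is the flow of a vertical field.
\item[(iii)] Let $f=t$ on the side collar. Form the horizontal composite or disjoint union of $W$ with a product $N\times[-1,1]$, and extend $f$ by $t$. The new value is the horizontal composite or disjoint union of $Z(W,f)$ with $\id_N$. In particular, the value on $W_e$ is $Z(W,f)_e$.
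\item[(iv)] $Z(H_k,q_k)=Z_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) are immediate from \eqref{eq:value}. For (iii), extend the vertical field by $\partial_t$. The spheres stay the same and each $d_i$ is extended by the identity, so (I2) applies to each factor.

For (iv), use the identity chart, the field $v_k$ and a single slab. The sphere $\S:P_k\inj P_k$ only changes the radius in the disc factor, so the piece $N$ in the definition of $Z(\S)$ is a cylinder. The identifications $P_k\circ N\simeq P_k$ and $d:Q_k\circ N\to Q_k$ are both radial, hence isotopic to the unitors. Naturality of the unitors gives $d_*\circ Z(\S)=Z_k$.
\end{proof}

It follows that $Z(W_B,h)=Z(\S'_B)\circ Z(\S_B)$. So condition (a) says precisely that \emph{the two ends of the path fixed in Section \ref{sec:cancel} have the same value}.

\subsection{Births and deaths}

\begin{definition}\label{def:birth}
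A path $(f_s)$ of height functions has a \textbf{birth of index $k$} at $s=0$ if the following holds. The function $f_0$ has exactly one degenerate critical point, and no other critical point on that level. Moreover, there is a smooth family of charts $(w,z)\in\R^{n+1}\times\R$, centred at this point for $s=0$, in which
\[
f_s=c(s)+q(w)+z^3-sz,\qquad q(w)=-w_1^2-\dots-w_k^2+w_{k+1}^2+\dots+w_{n+1}^2 .
\]
We allow an increasing reparametrization of $s$. A \textbf{death} is a birth run backwards.
\end{definition}

A birth of index $k$ creates two critical points, of indices $k$ and $k+1$. In the non-compact case we consider only $k\leq n$.

\begin{lemma}\label{lem:birth}
At a birth, $Z(W,f_{-\epsilon})=Z(W,f_\epsilon)$ for small $\epsilon>0$.
\end{lemma}

\begin{proof}
Reversing the path of Section \ref{sec:cancel} gives a second birth of the same index, on $W_B$. We carry out the following construction for both births, with the same $r$, $\beta$ and $\epsilon$.

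Subtracting $c(s)$, we may assume that $c=0$. Changing the sign of $w_1$ if necessary, we may assume that the charts are oriented. Composing $f_s$ with an isotopy supported near the birth point, we may assume that the chart does not depend on $s$. None of this changes the values. Shrink the chart so that it misses the boundary and the side collar.

Choose $r>0$ so small that the chart contains the box $\{|w|\leq r,\ |z|^3\leq r+r^2\}$, and that $[-2r,2r]$ lies in $(a,b)$ and contains no critical value of $f_0$ other than $0$. Choose a function $\beta$ which equals $1$ on an open neighbourhood $V$ of the origin and has compact support in $\{|w|<r/2,\ |q(w)+z^3|<r\}$. For small $\epsilon>0$, put
\[
g=f_{-\epsilon}-2\epsilon\beta z .
\]
On $V$ we have $g=f_\epsilon$. Outside $V$, the segment from $g$ to $f_\epsilon$ is $C^2$-close to $f_0$, whose critical points there are nondegenerate. So this segment consists of Morse functions, and $Z(W,f_\epsilon)=Z(W,g)$.

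Consider the subset $C=\{|w|\leq r,\ |q(w)+z^3+\epsilon z|\leq r\}$ of the box. Since $z\mapsto z^3+\epsilon z$ is a diffeomorphism of $\R$, the map $(w,f_{-\epsilon})/r$ identifies $C$ with $\D^{n+1}\times[-1,1]$. For small $\epsilon$, both $|f_{-\epsilon}|$ and $|g|$ are less than $r$ on the support of $\beta$. So $g$ restricts to a Morse function on $C$, and we may set
\[
u=Z(C,g):\D^{n+1}\to\D^{n+1}.
\]
The pair $(C,g)$ is given by the same formulas for the two births, so they have the same $u$.

The slab $\{|f_{-\epsilon}|\leq r\}\subseteq W$ contains no critical point of $f_{-\epsilon}$. Extend the product vertical field of $C$ to this slab. Its flow identifies the slab with $M\times[-1,1]$, where $M=f_{-\epsilon}^{-1}(-r)$, and identifies $C$ with $e(\D^{n+1})\times[-1,1]$ for an embedding $e:\D^{n+1}\inj M$. As $g=f_{-\epsilon}$ outside $C$, Lemma \ref{lem:local} gives
\begin{equation}\label{eq:birth}
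Z(W,f_{-\epsilon})=R\circ L,\qquad Z(W,f_\epsilon)=R\circ u_e\circ L,
\end{equation}
where $L$ and $R$ are the values of $f_{-\epsilon}$ below and above $M$.

For the birth on $W_B$, write $e_B:\D^{n+1}\inj M_B$ for this embedding. There $f_{-\epsilon}$ has no critical points, so $M_B\simeq B$ is a ball and $L,R$ are invertible. The two values in \eqref{eq:birth} agree by (a) and Proposition \ref{prop:value}. Hence $u_{e_B}=\id$.

Return to the given birth. The disc theorem says that two oriented embeddings of a disc in a connected manifold without boundary differ by a compactly supported ambient isotopy \cite[Ch.~8]{Hirsch}. Embed the ball $M_B$ in $M$, off the side collar and in the component containing the image of $e$. By the disc theorem, this embedding $j$ can be chosen so that $j\circ e_B=e$. Then $u_e=(u_{e_B})_j=\id$ by (I2), and \eqref{eq:birth} completes the proof.
\end{proof}

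\subsection{Independence of the Morse function}

We use the following classical consequence of Thom's transversality theorem and Whitney's normal form; see \cite[pp.~23--24]{Cerf} or \cite[Sec.~2]{LaudRS}.

\begin{theorem}\label{thm:generic}
A smooth path of functions on a compact manifold, with Morse endpoints and no critical points on the boundary, has arbitrarily $C^\infty$-small perturbations with the same endpoints which are Morse except at finitely many births and deaths. The perturbation can be supported in any neighbourhood of the critical points of the path.
\end{theorem}

The critical points of a path of height functions stay away from the boundary and the side collar. So corners play no role, and the perturbed path still consists of height functions. We call such a path \textbf{generic}.

\begin{lemma}\label{lem:nc}
Suppose that every component of $W$ meets $M_+$. Then $W$ has a Morse function without critical points of index $n+2$. Any two such functions are joined by a piecewise smooth generic path on which no critical point of index $n+2$ occurs.
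\end{lemma}

\begin{proof}
The first claim is classical \cite[Thm.~8.1]{Milnor}. We recall the argument to see that the side collar is untouched. Take a Morse function and a Morse--Smale gradient which is vertical on the side collar. The points flowing up to critical points of index at most $n$ form a set of codimension at least two, which disconnects no component of $W$. So if there is an interior maximum, some critical point of index $n+1$ has one ascending trajectory ending at such a maximum, while the other reaches $M_+$. In this situation the cancellation theorem \cite{LaudCancel} removes the two critical points by a change supported in the interior, near these trajectories. Repeat until no maximum is left. In particular, the function can be taken equal to $t$ on the side collar.

Now let $f_0,f_1$ be two such functions. After composing $f_1$ with a small isotopy, their critical sets are disjoint. At each critical point the Hessian is positive in some direction, so it has positive trace for a suitable inner product. Choose a Riemannian metric on $W$ which induces these finitely many inner products. With $\Delta=\operatorname{tr}\operatorname{Hess}$, we then have $\Delta f_i>0$ near $\Crit f_i$. Elsewhere $|\nabla f_i|$ is bounded away from zero. So for large $\lambda$,
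\[
\Delta\, e^{\lambda f_i}=\lambda e^{\lambda f_i}\big(\Delta f_i+\lambda|\nabla f_i|^2\big)>0\quad\text{on all of }W,\qquad i=0,1 .
\]
The segment from $f_i$ to $e^{\lambda f_i}$ consists of Morse functions with the same critical points and indices. The condition $\Delta f>0$ is convex and $C^2$-open. It therefore holds along the segment from $e^{\lambda f_0}$ to $e^{\lambda f_1}$, and along a small generic perturbation of it. A function with $\Delta f>0$ has no critical point with negative definite Hessian.
\end{proof}

\begin{proposition}\label{prop:indep}
The value $Z(W,f)$ does not depend on $f$.
\end{proposition}

\begin{proof}
Join two Morse functions by a generic path: perturb the segment between them or, in the non-compact case, use Lemma \ref{lem:nc}. The value is constant between births and deaths by Proposition \ref{prop:value}, and across them by Lemma \ref{lem:birth}.
\end{proof}

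\section{Assembling the 2-functor}\label{sec:functor}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We treat the ordinary and non-compact cases together, using the description of extensions in Lemma \ref{lem:target}.

\emph{Necessity.} An extension with $\ZZ(H_k)=Z_k$ sends $W(\S)$ to $Z(\S)$ and $W_d$ to $d_*$. Applying it to \eqref{eq:WB} and \eqref{eq:iota} gives (a) and (b).

\emph{Uniqueness.} Choose a Morse function on $W$ with distinct critical values, and without index $n+2$ in the non-compact case. Take a handle system with $\delta$ small, and cut $W$ at the levels $f(p)\pm\delta^2$. A slab without critical points is a mapping cylinder. Each other slab is the union of a handle and a part which the flow makes a product, so it has the form $W_d\circ W(\S)$. Hence $\ZZ(W)$ is determined.

\emph{Existence.} Assume (a) and (b), and set $\ZZ(W)=Z(W,f)$. This is well defined on 2-morphisms by Proposition \ref{prop:indep} and Lemma \ref{lem:local}(i). Parts (ii) and (iv) of that lemma give $\ZZ(W_d)=d_*$ and $\ZZ(H_k)=Z_k$.

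For a vertical composite $W'\circ W$, choose Morse functions $f$ and $f'$ equal to $t$ on the side collars. Glue $W$ to $W'$ using the collars given by vertical fields. Then $f$ and $f'+2$ form a Morse function with the common boundary as a regular level, so $\ZZ(W'\circ W)=\ZZ(W')\circ\ZZ(W)$ by Lemma \ref{lem:local}(i).

By Lemma \ref{lem:local}(iii), $\ZZ$ preserves $\circ_h$ and $\sqcup$ when one factor is an identity. The general case follows from the equalities
\[
W'\circ_hW=(W'\circ_h\id)\circ(\id\circ_hW),\qquad W\sqcup W'=(W\sqcup\id)\circ(\id\sqcup\, W')
\]
and their counterparts in $\BB$. Thus $\ZZ$ is an extension.
\end{proof}

We end with a complement, which the proof above does not use.

\begin{remark}\label{rem:phi}
Given (b), condition (a) is unchanged if each $\varphi_B$ is replaced by any diffeomorphism $\varphi'_B$ with $W_{\varphi'_B}=W_B$. If (a) holds for the $\varphi_B$, the theorem gives $(\varphi'_B)_*=\ZZ(W_B)=(\varphi_B)_*$.

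Conversely, assume (a) for the $\varphi'_B$, and put $\psi_k=\varphi_B^{-1}\circ\varphi'_B$ in index $k$. Proposition \ref{prop:value}, Lemma \ref{lem:local} and formula \eqref{eq:birth} use only (b). The last two paragraphs of the proof of Lemma \ref{lem:birth} now show that $u_e$ is the insertion of $(\psi_k)_*$ along a ball in $M$. By the disc theorem and (I1), this ball can be shrunk, moved within a component of a regular level, and slid along flow lines, without changing $R\circ u_e\circ L$.

Let $W$ be one of the cobordisms $W_B$. The complement of a finite set in $W$ is connected, so the ball can be brought to the source. Each birth of index $k$ in $W$ therefore multiplies the value on the right by a fixed automorphism of the source, and these automorphisms commute by (I3). A generic path between two functions without critical points has as many births as deaths of each index, as one sees by counting critical points of index $0,1,2,\dots$ in turn. Two such functions thus have the same value. (In the non-compact case, take the path from Lemma \ref{lem:nc}.) Applying this to the two product structures on $W_B$ gives $(\varphi'_B)_*=(\varphi_B)_*$.
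\end{remark}

\small
\begin{thebibliography}{GWW}

\bibitem[Ati88]{Atiyah} M.~Atiyah, \emph{Topological quantum field theories}, Publ. Math. IH\'ES 68 (1988), 175--186.

\bibitem[Cer70]{Cerf} J.~Cerf, \emph{La stratification naturelle des espaces de fonctions diff\'erentiables r\'eelles et le th\'eor\`eme de la pseudo-isotopie}, Publ. Math. IH\'ES 39 (1970), 5--173.

\bibitem[CE12]{CE} K.~Cieliebak and Y.~Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem[GK15]{GK} D.~Gay and R.~Kirby, \emph{Indefinite Morse 2-functions: broken fibrations and generalizations}, Geom. Topol. 19 (2015), 2465--2534.

\bibitem[GWW]{GWW} D.~Gay, K.~Wehrheim and C.~Woodward, \emph{Connected Cerf theory}, preprint.

\bibitem[GW75]{GreeneWu} R.~E.~Greene and H.~Wu, \emph{Embedding of open Riemannian manifolds by harmonic functions}, Ann. Inst. Fourier 25 (1975), 215--235.

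\bibitem[Ha\"i24]{Haioun} B.~Ha\"ioun, \emph{Defining extended TQFTs via handle attachments}, arXiv:2412.14649.

\bibitem[Hir76]{Hirsch} M.~W.~Hirsch, \emph{Differential topology}, Grad. Texts in Math. 33, Springer, 1976.

\bibitem[Juh18]{Juhasz} A.~Juh\'asz, \emph{Defining and classifying TQFTs via surgery}, Quantum Topol. 9 (2018), 229--321.

\bibitem[Kir78]{Kirby} R.~Kirby, \emph{A calculus for framed links in $S^3$}, Invent. Math. 45 (1978), 35--56.

\bibitem[Lau13]{LaudCancel} F.~Laudenbach, \emph{A proof of Morse's theorem about the cancellation of critical points}, C. R. Math. Acad. Sci. Paris 351 (2013); arXiv:1307.2545.

\bibitem[Lau14]{LaudRS} F.~Laudenbach, \emph{A proof of Reidemeister--Singer's theorem by Cerf's methods}, Ann. Fac. Sci. Toulouse Math. 23 (2014); arXiv:1202.1130.

\bibitem[Lur09]{Lurie} J.~Lurie, \emph{On the classification of topological field theories}, Current Developments in Mathematics 2008, Int. Press, 2009, 129--280.

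\bibitem[Mil65]{Milnor} J.~Milnor, \emph{Lectures on the $h$-cobordism theorem}, Princeton Univ. Press, 1965.

\bibitem[SP09]{SP} C.~Schommer-Pries, \emph{The classification of two-dimensional extended topological field theories}, PhD thesis, UC Berkeley, 2009; arXiv:1112.1000.

\bibitem[Syt25]{Sytilidis} F.~I.~Sytilidis, \emph{On surgery presentations of bordism bicategories}, DPhil thesis, University of Oxford, 2025.

\bibitem[Wal06]{Walker} K.~Walker, \emph{TQFTs}, notes, 2006.

\end{thebibliography}
\end{document}
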